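# An Euler identity and the sharp dimension estimate on complete Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the sharp bound, due to Ni, Chen–Fu–Yin–Zhu and Liu, for the dimension of the space of holomorphic functions of polynomial growth on a complete Kähler manifold with nonnegative holomorphic sectional curvature. We show that a holomorphic map satisfies Euler's identity wherever its norm touches the distance function from below. A function whose vanishing order exceeded its degree of growth would then satisfy Euler's identity for two different degrees at a point where it is not zero.

## §0 Introduction

Yau [Y] asked whether a complete Kähler manifold with nonnegative bisectional curvature can carry more holomorphic functions of a given polynomial growth than $\mathbb C^m$ does. All manifolds below are connected. Let $r$ be the distance to a point $o\in M$. For $d\ge0$, let $\mathcal O_d(M)$ be the space of holomorphic functions $f$ with $|f|\le C(1+r)^d$ for some $C=C(f)$. This space does not depend on $o$. We give an elementary proof of the following theorem.

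**Theorem 0.1.** *Let $M$ be a complete Kähler manifold of complex dimension $m$ with nonnegative holomorphic sectional curvature. For every real $d\ge 0$, with integer part $[d]$,*
$$
\dim_{\mathbb C}\mathcal O_d(M)\le \dim_{\mathbb C}\mathcal O_{[d]}(\mathbb C^m)=\binom{m+[d]}{m}. \tag{0.1}
$$

Ni [N, Theorem 0.1] proved (0.1) assuming nonnegative bisectional curvature and maximum volume growth. Chen, Fu, Yin and Zhu [CFYZ] removed the volume assumption, and Liu [L] obtained the statement above. Holomorphic sectional curvatures are particular bisectional curvatures, so this statement contains Ni's theorem. It also contains [N, Theorem 0.2], since $\binom{m+[d]}{m}\le (m+1)d^m$ for $d\ge1$.

Our proof is modelled on the equality case of the Schwarz lemma. Let $F$ be a $\mathbb C^N$-valued holomorphic map near $q\in\mathbb C\setminus\{0\}$, and suppose that $|F(z)|\le|z|$, with equality at $q$. Then $F(z)/z$ is constant near $q$, so $F$ satisfies Euler's identity $qF'(q)=F(q)$. This last conclusion remains true on $M$:

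> *If $F$ is holomorphic near $q\ne o$ and $|F|\le r$, with equality at $q$, then*
> $$r\,\partial_rF=F\quad\text{at } q, \tag{0.2}$$
> *where $\partial_r$ is the derivative along any minimal geodesic from $o$ to $q$.*

Now suppose that a nonzero $f\in\mathcal O_d(M)$ vanishes to order $k>d$ at $o$, and take $d<a<b<k$. The norm of $(f^{1/a},f^{1/b})$ is much smaller than $r$ both near $o$ and near infinity, so some multiple of it touches $r$ from below. At the point of contact, (0.2) says that $r\,\partial_rf/f$ equals both $a$ and $b$. Hence no such $f$ exists, and (0.1) follows by counting Taylor coefficients.

The earlier proofs also bound the vanishing order, following Mok [M], and they do so by first establishing a monotone quantity. In [N] and [CFYZ] this comes from the heat flow of $\log|f|$. It requires the tensor maximum principle of [NT], a Li–Yau–Hamilton inequality and heat kernel estimates. The simplest earlier proof that we know, and the closest to ours, rests on the following result of [L].

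**Theorem (Liu).** *Let $M$ be as in Theorem 0.1, and let $f\not\equiv0$ be holomorphic on $M$. Then $\log\max_{r\le\rho}|f|$ is a convex function of $\log\rho$.*

Liu's argument has four steps.

1. The Bochner formula, a Riccati inequality and the asymptotics of $\nabla^2r$ at $o$ give the Hessian comparison of Li and Wang [LW] away from the cut locus.
2. The maximum principle is applied on an annulus, with the perturbed barrier $\log(r-\epsilon)$.
3. The cut locus is handled by Calabi's trick [C], which introduces a second small parameter.
4. Both parameters are sent to zero and the outer radius to infinity. This shows that $\rho^{-d}\max_{r\le\rho}|f|$ is nonincreasing for $f\in\mathcal O_d(M)$.

Yu and Zhang [YZ] extended this scheme to almost Hermitian manifolds.

We keep Liu's key observation that a maximum should be tested only on the complex line tangent to a minimal geodesic. What we add is the identity (0.2) and its application to two powers of the same function. These reduce the theorem to one second derivative test at one point. The distance function is never differentiated, so the cut locus plays no role and no comparison theorem is quoted. The proof has no perturbation to remove, and no convexity or monotonicity statement is needed along the way. The only global result it uses is the Hopf–Rinow theorem.

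Section 1 proves (0.2), and Section 2 completes the proof of Theorem 0.1. Section 3 is a supplement, in which the same method recovers Liu's theorem and the known equality case of (0.1).

## §1 An Euler identity

From now on $M$ is as in Theorem 0.1. Tangent vectors are real, $J$ is the complex structure, and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Thus $\nabla J=0$, and
$$
H(X):=\langle R(JX,X)X,JX\rangle\ge0\quad\text{for all }X .
$$
On $\mathbb C^N$ we use the standard Hermitian product.

Fix $q\ne o$ and a minimal geodesic $\gamma:[0,1]\to M$ from $o$ to $q$. Put $T=\gamma'$ and $L=r(q)$. The fields $T$ and $JT$ are parallel along $\gamma$ and have length $L$. We use the same letters for their values at $q$.

**Theorem 1.1.** *Let $F$ be a holomorphic map from a neighborhood of $q$ to $\mathbb C^N$. If $|F|\le r$ near $q$ and $|F(q)|=r(q)$, then*
$$
dF_q(T)=F(q). \tag{1.1}
$$

The proof combines two standard computations, which we include.

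**Lemma 1.1.** *For $X=T$ or $X=JT$, let*
$$
c(s,t)=\exp_{\gamma(t)}\big(stX(t)\big),\qquad E_X(s)=\int_0^1|c_t(s,t)|^2\,dt .
$$
*Then*
$$
E_X(0)=L^2,\qquad E_X'(0)=2\langle X,T\rangle,\qquad E_X''(0)\le 2L^2. \tag{1.2}
$$

*Proof.* At $s=0$ we have $c_t=T$, $c_s=tX$ and $\nabla_sc_t=\nabla_tc_s=X$. This gives the first two formulas. The curves $s\mapsto c(s,t)$ are geodesics, so $\nabla_s\nabla_sc_t=\nabla_s\nabla_tc_s=R(c_s,c_t)c_s$. Therefore
$$
E_X''(0)=2\int_0^1\Big(|X|^2-t^2\langle R(X,T)T,X\rangle\Big)\,dt .
$$
Here $\langle R(X,T)T,X\rangle$ is $0$ for $X=T$, and is $H(T)\ge0$ for $X=JT$. ∎

**Lemma 1.2.** *If $F$ is holomorphic and $u=|F|^2$, then for every tangent vector $X$,*
$$
\nabla^2u(X,X)+\nabla^2u(JX,JX)=4|dF(X)|^2. \tag{1.3}
$$

*Proof.* By the product rule,
$$
\nabla^2u(X,X)=2|dF(X)|^2+2\operatorname{Re}\langle\nabla^2F(X,X),F\rangle .
$$
Since $dF\circ J=i\,dF$ and $\nabla J=0$, the symmetric form $\nabla^2F$ is complex linear in one argument, hence in both. Replacing $X$ by $JX$ therefore preserves the first term on the right and changes the sign of the second. ∎

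*Proof of Theorem 1.1.* Let $u=|F|^2$, and let $X=T$ or $JT$. The curve $c(s,\cdot)$ joins $o$ to $\exp_q(sX)$, and the square of its length is at most $E_X(s)$. So for small $|s|$,
$$
u\big(\exp_q(sX)\big)\le r^2\big(\exp_q(sX)\big)\le E_X(s),
$$
with equality at $s=0$. The two outer terms are smooth in $s$, so at $q$
$$
du(X)=E_X'(0),\qquad \nabla^2u(X,X)\le E_X''(0).
$$
Take $X=T$ in the equality, and add the inequalities for $X=T$ and $X=JT$. By (1.2) and (1.3),
$$
\operatorname{Re}\langle dF(T),F\rangle=L^2,\qquad |dF(T)|^2\le L^2 .
$$
Since $|F(q)|=L$, we obtain $|dF(T)-F|^2\le L^2-2L^2+L^2=0$ at $q$. ∎

**Remark.** Lemma 1.1 is a case of Synge's second variation formula, and is the variational counterpart of the Hessian comparison used in [L]. Varying a geodesic in the direction $J\gamma'$ is classical; see Tsukamoto [T]. So is the use of varied curves to produce smooth support functions for a distance; see Wu [W].

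## §2 The sharp dimension estimate

Write $\operatorname{ord}_o(f)$ for the vanishing order of $f$ at $o$. It is finite when $f\not\equiv0$, since $M$ is connected.

**Theorem 2.1.** *Every nonzero $f\in\mathcal O_d(M)$ satisfies $\operatorname{ord}_o(f)\le[d]$.*

We apply Theorem 1.1 in the following form.

**Lemma 2.1.** *If $f$ is holomorphic on $M$ and $0<a<b$, then*
$$
\Phi_{a,b}=\frac{\big(|f|^{2/a}+|f|^{2/b}\big)^{1/2}}{r} \tag{2.1}
$$
*has no positive local maximum on $M\setminus\{o\}$.*

*Proof.* Suppose it has a local maximum $\mu>0$ at $q$. Then $f(q)\ne0$, so $f=e^h$ near $q$ with $h$ holomorphic. The map
$$
F=\mu^{-1}\big(e^{h/a},\,e^{h/b}\big)
$$
satisfies $|F|\le r$ near $q$, with equality at $q$. The two components of (1.1) read $dh_q(T)=a$ and $dh_q(T)=b$, which is impossible. ∎

*Proof of Theorem 2.1.* Suppose that $k=\operatorname{ord}_o(f)>d$, and choose $d<a<b<k$. Near $o$ we have $|f|\le Cr^k$, so $\Phi_{a,b}\to0$ as $r\to0$. Since $|f|\le C(1+r)^d$, also $\Phi_{a,b}\to0$ as $r\to\infty$. Closed balls are compact and $f\not\equiv0$, so $\Phi_{a,b}$ attains a positive maximum on $M\setminus\{o\}$. This contradicts Lemma 2.1. Thus the integer $k$ is at most $d$. ∎

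*Proof of Theorem 0.1.* We use the Poincaré–Siegel count, as in [M] and [N]. In holomorphic coordinates centered at $o$, send $f\in\mathcal O_d(M)$ to its Taylor polynomial of degree $[d]$. This defines a linear map
$$
\mathcal O_d(M)\longrightarrow\{\text{polynomials of degree}\le[d]\}=\mathcal O_{[d]}(\mathbb C^m), \tag{2.2}
$$
which is injective by Theorem 2.1. ∎

## §3 Applications

The two results of this section are known, and are not used above.

**Corollary 3.1.** *Let $M$ be noncompact, let $f$ be holomorphic on $M$, and let $a>0$ and $0<r_1<r_2$. The maximum of $|f|/r^a$ on $\{r_1\le r\le r_2\}$ is attained at a point where $r=r_1$ or $r=r_2$.*

*Proof.* By Lemma 2.1, $\Phi_{a,b}$ has this property for every $b>a$. As $b\to a$, it converges uniformly on the annulus to $\sqrt2\,(|f|/r^a)^{1/a}$. ∎

For nonconstant $f$, the maximum modulus principle gives $\max_{r=r_1}|f|<\max_{r=r_2}|f|$. We can therefore choose $a>0$ so that the two boundary maxima of $|f|/r^a$ agree. With this choice, Corollary 3.1 is Liu's theorem as stated in §0.

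The next result is due to Ni and to Chen–Fu–Yin–Zhu for nonnegative bisectional curvature, and to Liu in general.

**Theorem 3.1.** *If equality holds in (0.1) for some positive integer $d$, then $M$ is holomorphically isometric to $\mathbb C^m$.*

*Proof.* Fix any $o\in M$ and any unit vector $e\in T_oM$. Choose holomorphic normal coordinates at $o$, so that the metric is $\sum|dz_j|^2+O(|z|^2)$ and $e=\partial/\partial(\operatorname{Re}z_1)$. The map (2.2) is now bijective, so some $f\in\mathcal O_d(M)$ has the form $f=z_1^d+O(|z|^{d+1})$.

Apply Corollary 3.1 with $a>d$. Let $r_2\to\infty$, then $a\to d$, and then $r_1\to0$. Since $r/|z|\to1$ at $o$, we obtain
$$
|f|\le r^d\quad\text{on }M. \tag{3.1}
$$

Consider the disc $\sigma(\zeta)=(\zeta,0,\dots,0)$, with induced metric $\lambda^2|d\zeta|^2$, where $\lambda=1+O(|\zeta|^2)$. The Christoffel symbols of $M$ vanish at $o$, and hence so does the second fundamental form of the disc. The Gauss equation gives $H(e)=-\Delta\lambda(0)$, where $\Delta$ is the Euclidean Laplacian in $\zeta$.

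The curve $t\mapsto\sigma(t\zeta)$, $0\le t\le1$, has length $|\zeta|\,\ell(\zeta)$, where $\ell(\zeta)=\int_0^1\lambda(t\zeta)\,dt$. Write $f(\sigma(\zeta))=\zeta^d\varphi(\zeta)$, with $\varphi$ holomorphic and $\varphi(0)=1$. By (3.1), $|\varphi|\le\ell^{\,d}$, with equality at $0$. So $\log\ell-\frac1d\log|\varphi|$ has a local minimum at $0$. Since $\log|\varphi|$ is harmonic near $0$,
$$
0\le\Delta\log\ell\,(0)=\tfrac13\Delta\lambda(0)=-\tfrac13H(e).
$$
As $o$ and $e$ were arbitrary, $H\equiv0$.

A complete simply connected Kähler manifold with $H\equiv0$ is holomorphically isometric to $\mathbb C^m$ [KN, Chapter IX, §7]. Hence there is a holomorphic, locally isometric covering $\pi:\mathbb C^m\to M$. It does not increase distances, so $\pi^*\mathcal O_d(M)\subset\mathcal O_d(\mathbb C^m)$. These spaces have the same dimension, so they coincide. In particular, the coordinate functions of $\mathbb C^m$ are pulled back from $M$, and therefore $\pi$ is injective. ∎
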